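\documentclass[aps,10pt,twocolumn,pra,longbibliography]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title{Universal relativistic diffusion from Lorentz invariance in action space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the relativistic maximum-entropy problem in action space for every Lorentz-invariant density of states, in every dimension. Earlier treatments take this density to be constant. We prove that the mean-square displacement determines the whole propagator. For normal or anomalous diffusion we obtain the displacement tail with vanishing relative error, uniformly from the Gaussian core to the ultrarelativistic region. We also prove a finite-time tail bound with an optimal constant. The exponent of the Dunkel--Talkner--H\"anggi kernel turns out to be universal, while its prefactor is not. In two or more space dimensions we then classify the causal worldlines with independent increments and invariant path weights. All of them are random flights with collision rate at most $c^2/[2(d-1)D]$. When the mean flight time is finite, their diffusive mode obeys the Cattaneo dispersion relation exactly, and their mean action exceeds the classical action by an amount proportional to time. In a given rest frame, exactly one of them has a prescribed diffusion coefficient and J\"uttner temperature.
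\end{abstract}

\maketitle

\section{Introduction}

The maximum entropy principle (MaxEnt) turns a prior measure and a few known averages into a probability law~\cite{Jaynes}. It can be applied to trajectories as well as to states~\cite{Presse}. When the known average is the action $A$, each trajectory receives the weight $e^{-\eta A}$, and the nonrelativistic free action leads to Brownian motion~\cite{Wang}.

The relativistic problem is harder, because there is no nontrivial continuous relativistic Markov process in position space~\cite{Dudley,Hakim,Review}. One response is to let the velocity carry the memory. In one dimension the Goldstein--Kac process~\cite{Goldstein,Kac} gives the telegraph, or Cattaneo, equation. Gavassino has recently interpolated between this equation and Fick's law in a solvable kinetic theory of massless particles on a line~\cite{Gavassino}. In higher dimensions, particular motions at the speed of light have been solved~\cite{LeCaer,DGO,Garra} or arranged into covariant families~\cite{Serva}.

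A second response is to construct the propagator directly. Dunkel, Talkner and H\"anggi (DTH) wrote the heat kernel as an integral over action values and inserted the relativistic limits of integration~\cite{DTH}. With $c=1$ and diffusion coefficient $D$, this gives
\begin{equation}
p_{\rm DTH}(t,\bx)\propto e^{s/2D}-1,\qquad s=\sqrt{t^2-|\bx|^2}.
\label{eq:DTH}
\end{equation}
They also noted that many other weights produce ordinary diffusion. Luiz, Souza, Tude and de Oliveira~\cite{Source} recovered Eq.~\eqref{eq:DTH} in one dimension from MaxEnt over actions and endpoints $b$, with a density of states $g(A,b)$ as the prior. The scheme has since been applied to quantum dynamics~\cite{Quantum}.

The derivation in Ref.~\cite{Source} replaces $g$ by a constant. This step is motivated by a nonrelativistic argument that $g$ is a broad Gaussian centered at the classical action. It leaves three questions open. Which features of Eq.~\eqref{eq:DTH} hold for a general relativistic $g$? Which random worldlines realize the scheme? Where does their action actually lie?

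In this work we answer the first question assuming only that $g$ is Lorentz invariant, and the other two for worldlines with independent increments. The main result, Theorem~\ref{thm:tail}, is an asymptotically exact formula for the displacement tail. It needs no smoothness of $g$ and no assumption on memory, and it contains the long-time behavior of Eq.~\eqref{eq:DTH} as one case.

Section~\ref{sec:methods} defines the ensembles. Section~\ref{sec:results} presents the results, first for propagators and then for worldlines. Section~\ref{sec:discussion} compares them with earlier work. The longer proofs and a solvable example are in the Appendices.

\section{Methods}
\label{sec:methods}

\subsection{Maximum Entropy with an Invariant Density of States}

We work in $d\ge1$ space dimensions and set $c=1$. The initial event $a$ is the origin. The final event $b=(t,\bx)\neq0$ lies in the closed forward cone $\cone$, at interval $s$ from $a$. The action of a causal path is $-m$ times its proper time, so
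\[
A_{\min}(b)=-ms\le A\le0 .
\]
The Lorentz group is the orthochronous one, with spatial reflections included, and $p\cdot y=p^0y^0-\mathbf p\cdot\by$. We write $F\sim G$ when $F/G\to1$.

The density of states is a nonzero positive measure $g(dA,db)$, possibly singular. We assume that it is invariant under Lorentz transformations of $b$. Maximizing the entropy relative to $g$ at time $t$, at fixed mean action, gives a law proportional to $e^{-\eta A}g$~\cite{Source}. As in that reference, $\eta>0$ does not depend on $t$. The endpoint therefore has the invariant weight
\begin{equation}
K(db)=\int e^{-\eta A}g(dA,db),
\end{equation}
which we take to be locally finite on $\cone\setminus\{0\}$.

The orbits in $\cone\setminus\{0\}$ are the shells $H_r=\{s=r\}$, $r\ge0$. Up to a factor, each has one invariant measure, $\Sigma_r=d^dx/t$. Hence $K=\int\rho(dr)\Sigma_r$ for a measure $\rho$ on $[0,\infty)$. Put $\omega_d=2\pi^{d/2}/\Gamma(d/2)$. On $H_r$ we have $|\bx|\,d|\bx|=t\,dt$. The slice of $\Sigma_r$ at time $t>r$ is thus uniform on the sphere $|\bx|^2=t^2-r^2$, with mass $\omega_d|\bx|^{d-2}$. The partition function is
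\begin{equation}
Z(t)=\omega_d\int_{[0,t)}(t^2-r^2)^{d/2-1}\rho(dr).
\label{eq:Z}
\end{equation}

MaxEnt requires $Z(t)<\infty$, which we assume for all $t$. For $t>t_0=\inf\operatorname{supp}\rho$, the propagator $P_t$ is the slice of $K$ divided by $Z(t)$. If $K$ has a density $k(s)$, then $\rho(dr)=rk(r)\,dr$ and $P_t$ has the density $p(b|a)=k(s)/Z(t)$. We denote the mean-square displacement per coordinate by
\[
\sigma^2(t)=\langle x_1^2\rangle_t .
\]

\subsection{Application to Brownian Motion: Worldline Ensembles}
\label{sec:flights}

A family of propagators does not yet define a random worldline. For a homogeneous medium without memory, we model the worldline by a L\'evy process $Y_\lambda$ with values in $\cone$, not identically zero. Its increments are stationary and independent in a scalar parameter $\lambda$, so the Chapman--Kolmogorov equation holds in $\lambda$. A jump of $Y$ stands for a straight flight.

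We call $Y$ \emph{admissible} if, for every $\lambda>0$, its law on $[0,\lambda]$ is a Lorentz-invariant path measure multiplied by $w_\lambda(Y_\lambda)$, where $w_\lambda$ is positive and continuous on $\cone$. This is the structure of the MaxEnt law: paths carry invariant weights, and the normalization depends only on the endpoint. No rest frame is assumed.

Examples are built as follows. Let $\kappa_0$ be an invariant prior for one flight $y=(y^0,\by)\in\cone\setminus\{0\}$, with proper time $\tau$. Give a chain of $n\ge1$ flights the prior $\kappa_0^{\otimes n}$. Let $g$ be the induced measure of action and endpoint, summed over $n$. Since the action is additive,
\begin{equation}
K=\sum_{n\ge1}\kappa^{*n},\qquad \kappa=e^{\eta m\tau}\kappa_0 .
\label{eq:chain}
\end{equation}
We call this the \emph{chain ensemble}. Suppose that, for some $M>0$ and some future unit vector $U$,
\begin{equation}
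\mu(dy)=e^{-MU\cdot y}\kappa(dy)
\label{eq:mu}
\end{equation}
is a probability measure. Joining independent flights of law $\mu$ defines a \emph{flight process}. In the rest frame of $U$ we write $\bX(t)$ for its position and $\nu=1/\E y^0$ for its collision rate.

\section{Results}
\label{sec:results}

\subsection{The Propagator at Finite Times}

Define the operator $(IF)(t)=\int_0^t t'F(t')\,dt'$. For $\beta>-1$ it sends $(t^2-r^2)_+^{\beta}$ to $(t^2-r^2)_+^{\beta+1}/(2\beta+2)$. Applying it $n$ times to Eq.~\eqref{eq:Z} gives
\begin{equation}
Z\,\langle|\bx|^{2n}\rangle_t=d(d+2)\cdots(d+2n-2)\,I^nZ .
\label{eq:radial}
\end{equation}
A coordinate of a uniform unit vector has $2n$th moment $(2n-1)!!/[d(d+2)\cdots(d+2n-2)]$. Therefore
\begin{equation}
Z\,\langle x_1^{2n}\rangle_t=(2n-1)!!\;I^nZ .
\label{eq:moments}
\end{equation}
For $n=1$ this says that $W=IZ$ satisfies
\begin{equation}
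W=Z\sigma^2,\qquad (\ln W)'=t/\sigma^2\quad\text{a.e. on }(t_0,\infty).
\label{eq:W}
\end{equation}

\begin{theorem}
\label{thm:exact}
For every invariant density of states and all $t_0<s\le t$,
\begin{equation}
\frac{Z(s)}{Z(t)}=\frac{\sigma^2(t)}{\sigma^2(s)}
\exp\left[-\int_s^t\frac{r\,dr}{\sigma^2(r)}\right].
\label{eq:ratio}
\end{equation}
The values of $\sigma^2$ on $(t_0,t]$ determine $P_t$.
\end{theorem}

\emph{Proof.} The function $W$ is locally absolutely continuous, so Eq.~\eqref{eq:W} integrates to Eq.~\eqref{eq:ratio}. Equation~\eqref{eq:radial} then gives every moment of $|\bx|^2$. These moments determine an isotropic law of bounded support. $\square$

An upper bound on the variance now controls the whole tail.

\begin{theorem}
\label{thm:bound}
Let $g$ be invariant, and suppose that $\sigma^2(r)\le2Dr$ for $t_0<r\le t$. Then, for $0\le\ell\le t$,
\begin{equation}
P_t(|x_1|\ge\ell)\le e\,\exp\left[-\frac{t-\sqrt{t^2-\ell^2}}{2D}\right].
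\label{eq:bound}
\end{equation}
The factor $e$ cannot be replaced by a smaller universal constant.
\end{theorem}

The proof is in Appendix~\ref{app:bound}. The exponent is $-\Delta A_{\min}/(2mD)$, where $\Delta A_{\min}$ is the classical action for a displacement $\ell$ minus that of a particle at rest. Thus the relativistic Boltzmann factor is an upper bound even before the diffusive regime is reached.

\subsection{The Universal Long-Time Propagator}

Let $Q(\xi)=\Gamma(d/2,\xi)/\Gamma(d/2)$ be the regularized incomplete gamma function. It is the probability that a standard Gaussian vector in $\mathbb R^d$ has squared length at least $2\xi$.

\begin{theorem}
\label{thm:tail}
Let $g$ be invariant, and suppose that $\sigma^2(t)\sim2Dt^\alpha$ with $D>0$ and $0\le\alpha<2$. Then $\bx/\sigma(t)$ converges in law to a standard Gaussian vector, and
\begin{equation}
\ln Z(t)\sim\frac{t^{2-\alpha}}{2D(2-\alpha)} .
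\label{eq:growth}
\end{equation}
Put $s=\sqrt{t^2-\ell^2}$ and $\xi=\ell^2/(4Ds^\alpha)$. As $s\to\infty$, uniformly in $t\ge s$,
\begin{equation}
P_t(|\bx|\ge\ell)\sim Q(\xi)\,e^{\xi}\,\frac{Z(s)}{Z(t)} .
\label{eq:tail}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:tail}, where we also show that every $\alpha\in[0,2)$ occurs. By Eq.~\eqref{eq:ratio}, the right side of Eq.~\eqref{eq:tail} involves only the mean-square displacement. The speed $\ell/t$ may tend to zero, stay fixed, or tend to one.

For normal diffusion, $\alpha=1$, put $u(t)=e^{-t/2D}Z(t)$. Then $\ln u(t)=o(t)$, and Eq.~\eqref{eq:tail} is equivalent to
\begin{equation}
P_t(|\bx|\ge\ell)\sim
Q\!\left(\frac{t-s}{2D}\right)
\left(\frac{t+s}{2s}\right)^{\frac d2-1}\frac{u(s)}{u(t)} .
\label{eq:normal}
\end{equation}
To see this, note that $\xi=\frac{t-s}{2D}\,\frac{t+s}{2s}$. If $t-s$ stays bounded, the second fraction tends to one. If $t-s\to\infty$, use
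\begin{equation}
Q(\xi)e^\xi\sim\xi^{d/2-1}/\Gamma(d/2)\qquad(\xi\to\infty).
\label{eq:Qlarge}
\end{equation}

The first factor in Eq.~\eqref{eq:normal} is the Brownian tail $Q(\ell^2/4Dt)$ with the Newtonian action replaced by the relativistic one. At fixed speed the other factors are subexponential. Hence, for $0<v<1$,
\begin{equation}
\lim_{t\to\infty}\frac1t\ln P_t(|\bx|\ge vt)=-\frac{1-\sqrt{1-v^2}}{2D}.
\label{eq:rate}
\end{equation}
This rate function is known for the telegraph process~\cite{Macci} and can be read off from Eq.~\eqref{eq:DTH}. Theorem~\ref{thm:tail} shows that no invariant density of states with normal diffusion gives a different one.

\subsection{Relativistic Brownian Motion}

The flight processes of Sec.~\ref{sec:flights} are the only admissible worldlines.

\begin{theorem}
\label{thm:class}
Let $d\ge2$. A process is admissible if and only if it is compound Poisson with a jump law of the form~\eqref{eq:mu}, with $\kappa$ invariant. Its collision rate satisfies
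\begin{equation}
\nu\le M/(d-1),
\label{eq:nu}
\end{equation}
with equality if and only if all flights are lightlike.
\end{theorem}

The proof is in Appendix~\ref{app:class}. Both the rest frame $U$ and the finiteness of the collision rate are conclusions of the theorem. The next result identifies $M$ and shows that the transport law does not depend on the rest of $\kappa$.

\begin{theorem}
\label{thm:transport}
Consider a flight process in $d\ge1$ with $\E y^0<\infty$, and put $D=1/(2M)$.

(a) As $L\to\infty$, the process $\bX(Lt)/\sqrt L$ converges in law to Brownian motion with diffusion coefficient $D$.

(b) For every $\bq\in\mathbb R^d$ there is a constant $0<C(\bq)<\infty$ such that, as $t\to\infty$,
\begin{equation}
\E e^{\bq\cdot\bX(t)}\sim C(\bq)e^{zt},\quad
z=\sqrt{M^2+|\bq|^2}-M .
\label{eq:mode}
\end{equation}

(c) For all $0\le\ell\le t$,
\[
\Prob\Big(\max_{r\le t}X_1(r)\ge\ell\Big)\le
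\exp\left[-\frac{t-\sqrt{t^2-\ell^2}}{2D}\right].
\]

(d) The law of the velocity converges as $t\to\infty$. The limit is the J\"uttner distribution~\cite{Juttner} at temperature $T$ if and only if every flight has the proper time
\begin{equation}
\tau=2mD/(k_BT).
\label{eq:juttner}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:flights}. The rate in Eq.~\eqref{eq:mode} solves $z+Dz^2=D|\bq|^2$. This is the dispersion relation of the Cattaneo equation
\[
\partial_tn+D\,\partial_t^2n=D\nabla^2n
\]
at imaginary wave vector, with no gradient expansion. Theorem~\ref{thm:class} and part (d) single out one law of worldlines for each choice of $D$, $T$ and $U$. Its speed is strictly below that of light, so it puts no probability on the light cone.

\subsection{The Action of a Brownian Worldline}

It remains to connect the flight process with the MaxEnt ensemble at time $t$, in which chains end exactly on that time slice.

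\begin{theorem}
\label{thm:action}
Let $d\ge2$, $\E y^0<\infty$ and $D=1/(2M)$. In the chain ensemble at time $t\to\infty$, any fixed number of initial flights converge in total variation to independent flights of law $\mu$, with $U$ normal to the slice. Moreover,
\begin{equation}
u(t)\to\nu,\qquad \sigma^2(t)\sim2Dt .
\label{eq:ulimit}
\end{equation}
The mean excess action per unit time converges, and
\begin{equation}
d\,mD\nu\le\lim_{t\to\infty}
\frac{\langle A-A_{\min}\rangle_t}{t}\le2(d-1)\,mD\nu .
\label{eq:excess}
\end{equation}
Both constants are optimal.
\end{theorem}

This is also proved in Appendix~\ref{app:flights}. For these ensembles $u(s)/u(t)\to1$ in Eq.~\eqref{eq:normal}. The asymptotic tail, including its prefactor, then depends on the prior only through $D$.

\section{Discussion}
\label{sec:discussion}

These results extend the conclusions of Ref.~\cite{Source} and correct three of them.

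\begin{enumerate}
\item \emph{The kernel.} The exponent in Eq.~\eqref{eq:DTH} is universal, by Eq.~\eqref{eq:rate}. Its prefactor is not. The DTH kernel has $u(t)\sim(4\pi Dt)^{d/2}$ (Appendix~\ref{app:tail}), whereas the ensembles of Theorem~\ref{thm:action} have $u(t)\to\nu$. At speed $v$, their tails exceed the DTH tail by the limiting factor $(1-v^2)^{-d/4}$. The error made by taking $g$ constant therefore persists at long times.

\item \emph{The density of states.} A constant $g$ and a Gaussian centered at $A_{\min}$ are both nonincreasing for $A\ge A_{\min}$. Either choice gives $\langle A-A_{\min}\rangle\le1/\eta$ at all times, which Eq.~\eqref{eq:excess} rules out for independent flights. For the J\"uttner process at low temperature, $\nu\sim1/\tau$, and the lower bound becomes the thermal kinetic energy $dk_BT/2$.

\item \emph{The multiplier.} For normal diffusion the general relation is $1/(2D)=\lim t^{-1}\ln Z(t)$. It reduces to $\eta=1/(2mD)$ exactly when the free action $-\eta^{-1}\ln Z$ is asymptotic to the rest action $-mt$. Appendix~\ref{app:example} computes $g$ in a model where this fails, and finds a relative correction of order $D\nu/c^2$.
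\end{enumerate}

With $c$ restored, Eq.~\eqref{eq:nu} reads $\nu\le c^2/[2(d-1)D]$. Collisions cannot be made arbitrarily frequent at fixed $D$. This is a sharp covariant form of the failure of the continuum limit observed by DTH for walks with a fixed coordinate-time step~\cite{DTH}. For those walks they also identified relation~\eqref{eq:juttner}, from the nonrelativistic limit. With a fixed proper-time step it is exact at every temperature.

The case of equality in Eq.~\eqref{eq:nu} is a known process. Its flight times are gamma distributed with shape $d-1$, as in the solvable flights of Le Ca\"er~\cite{LeCaer} and of De Gregorio and Orsingher~\cite{DGO}. Garra and Orsingher related the three-dimensional case to the telegraph equation~\cite{Garra}. Theorem~\ref{thm:transport} traces the Cattaneo mode to Lorentz invariance and extends it to massive particles in thermal equilibrium.

Invariance of $g$ is the premise that makes the action-space formulation covariant, but it is a physical restriction. A bath can impose its rest frame on the path weights themselves, and then other dispersion relations occur~\cite{Gavassino}. Equations~\eqref{eq:moments} and~\eqref{eq:ratio} let one test the premise on a given propagator, since they predict all moments from the second. Theorems~\ref{thm:exact}--\ref{thm:tail} allow arbitrary memory. We have not classified worldlines with correlated flights.

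\section{Conclusion}

The relativistic MaxEnt propagator can be found without approximating the density of states. Lorentz invariance fixes it in terms of the mean-square displacement and gives the uniform law~\eqref{eq:tail}. With independent increments, the same symmetry yields a rest frame, a maximal collision rate and an exact Cattaneo mode. Thermal equilibrium then selects a unique process.

\appendix

\section{Proof of the Finite-Time Bound}
\label{app:bound}

Put $M=1/(2D)$. Let $w(r)=eMr$ for $Mr\le1$ and $w(r)=e^{Mr}$ for $Mr\ge1$. Then
\begin{equation}
Me^{Mr}\le w'(r)\le eM\cosh Mr .
\label{eq:wprime}
\end{equation}
Causality gives $\sigma^2(r)\le r^2$. Together with the hypothesis,
\[
\sigma^2(r)\le\min(r^2,r/M)=rw(r)/w'(r).
\]
By Eq.~\eqref{eq:W}, $W/w$ is nondecreasing on $(0,t]$. (It vanishes for $r\le t_0$.)

Let $\zeta(r)=r^{-1}\cosh Mr$. Equation~\eqref{eq:wprime} gives $w\le eM\,I\zeta$. For $n\ge1$, with all functions evaluated at $t$,
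\begin{align*}
\frac{I^nZ}{Z}&=\sigma^2\frac{I^{n-1}W}{W}
\le\sigma^2\frac{I^{n-1}w}{w}\\
&\le t\,\frac{I^{n-1}w}{w'}\le e^{1-Mt}\,t\,I^n\zeta .
\end{align*}
The final bound also holds for $n=0$, because $e>2$. Integrating the series of $\zeta$ term by term,
\[
\frac{t\,I^n\zeta(t)}{2^nn!}
=\sum_{k\ge0}\binom{k+n}{n}\frac{M^{2k}t^{2k+2n}}{(2k+2n)!}.
\]
Let $q\ge0$ and $E=\sqrt{M^2+q^2}$. Equation~\eqref{eq:moments} and the binomial theorem give
\[
\langle\cosh qx_1\rangle_t
=\sum_{n\ge0}\frac{q^{2n}}{2^nn!}\frac{I^nZ}{Z}
\le e^{1-Mt}\cosh Et .
\]
Since $Et\ge q\ell$, Markov's inequality yields
\[
P_t(|x_1|\ge\ell)\le e^{1-Mt}\frac{\cosh Et}{\cosh q\ell}
\le e^{1-Mt+Et-q\ell}.
\]
Equation~\eqref{eq:bound} now follows from
\begin{equation}
\inf_{q\ge0}(Et-q\ell)=M\sqrt{t^2-\ell^2}.
\label{eq:legendre}
\end{equation}

For optimality take $d=1$, $\rho=\delta_0$ and $t=\ell=2D$. Then $\sigma^2(r)=r^2\le2Dr$ for $r\le t$, and both sides of Eq.~\eqref{eq:bound} equal one.

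\section{Proof of the Long-Time Law}
\label{app:tail}

We first obtain the Gaussian core from the moments. The core at time $s$ determines $\rho$ near $s$, and this part of $\rho$ controls the tail at all later times. The middle step is a Tauberian argument of the kind used for rapidly varying functions~\cite{BGT}.

Put
\[
h(t)=2Dt^\alpha,\qquad \theta(t)=\frac{t^{2-\alpha}}{2D(2-\alpha)},
\]
so that $t\,dt=h\,d\theta$. By Eq.~\eqref{eq:W},
\begin{equation}
d\ln W/d\theta=h/\sigma^2\to1 .
\label{eq:clock}
\end{equation}
Since $Z=W/\sigma^2$, this proves Eq.~\eqref{eq:growth}. It also shows that, if $s\to\infty$ and $\theta(t)-\theta(s)\to\beta<\infty$, then
\begin{equation}
t/s\to1,\qquad Z(t)/Z(s)\to e^{\beta}.
\label{eq:shift}
\end{equation}
Because $h$ is nondecreasing, for $r<t$ we have
\begin{equation}
h(r)\le\frac{t^2-r^2}{2[\theta(t)-\theta(r)]}\le h(t).
\label{eq:sandwich}
\end{equation}

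\subsection*{1. The Gaussian core}

We claim that $I^nZ\sim h^nZ$. For $n=1$ this is the hypothesis. If it holds for $n$, then
\[
(h^nW)'=h^ntZ\left(1+\frac{n\alpha\sigma^2}{t^2}\right)
\sim tI^nZ=(I^{n+1}Z)' .
\]
Since $h^nW\to\infty$, integration gives $I^{n+1}Z\sim h^nW\sim h^{n+1}Z$.

By Eq.~\eqref{eq:radial}, the moments of $|\bx|^2/[2h(t)]$ converge to those of the gamma law of shape $d/2$. That law is determined by its moments. Isotropy then gives the Gaussian limit.

Let $r=\sqrt{t^2-|\bx|^2}$ be the random interval. Since $h(t)=o(t^2)$, we have $r/t\to1$ in probability. By Eq.~\eqref{eq:sandwich}, the variable
\[
\Theta=\theta(t)-\theta(r)
\]
converges to the same gamma law.

\subsection*{2. The measure of the shells}

For integers $j\ge0$ define
\begin{align*}
\rho_j(s)&=\rho\{r:\ j\le\theta(s)-\theta(r)<j+1\},\\
B(s)&=\frac{Z(s)\,[2h(s)]^{1-d/2}}{\omega_d\,\Gamma(d/2)} .
\end{align*}
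Choose $t$ with $\theta(t)=\theta(s)+1$. The function $\Theta^{1-d/2}\mathbf 1_{[1,2)}(\Theta)$ is bounded and has only two discontinuities. Its mean under $P_t$ therefore tends to $(e^{-1}-e^{-2})/\Gamma(d/2)$. By Eqs.~\eqref{eq:Z} and~\eqref{eq:sandwich}, the same mean equals
\[
[1+o(1)]\,\omega_d\,[2h(s)]^{d/2-1}\rho_0(s)/Z(t).
\]
Equation~\eqref{eq:shift} gives $\rho_0(s)\sim(1-e^{-1})B(s)$. Shifting $\theta(s)$ by $j$, we find for each fixed $j$ that
\begin{equation}
\rho_j(s)/B(s)\to(1-e^{-1})e^{-j}.
\label{eq:shells}
\end{equation}
These limits sum to one.

We also need a bound uniform in $j$. The function $B$ is asymptotic to a constant times $Wh^{-d/2}$. By Eq.~\eqref{eq:clock}, the logarithmic derivative of $Wh^{-d/2}$ with respect to $\theta$ exceeds $1/2$ beyond some large $\theta_1$. Hence, for large $s$,
\begin{equation}
\rho_j(s)\le Ce^{-j/2}B(s)
\label{eq:dom}
\end{equation}
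whenever $\theta(s)-j\ge\theta_1$. The remaining $\rho_j(s)$ are bounded by a constant and vanish for $j>\theta(s)$. Since $B(s)\ge C'e^{\theta(s)/2}$ with $C'>0$, Eq.~\eqref{eq:dom} holds for them too, after enlarging $C$.

\subsection*{3. The tail}

To prove uniformity it suffices to consider sequences with $s\to\infty$ along which $\Delta=\theta(t)-\theta(s)$ has a limit $\beta\in[0,\infty]$. Note that $\xi=\ell^2/[2h(s)]$ lies between $\Delta$ and $\Delta\,h(t)/h(s)$.

Suppose that $\beta<\infty$. The left side of Eq.~\eqref{eq:tail} is $P_t(\Theta\ge\Delta)$, which tends to $Q(\beta)>0$. By Eq.~\eqref{eq:shift}, $\xi\to\beta$ and $e^\xi Z(s)/Z(t)\to1$. The right side therefore has the same limit.

Suppose that $\beta=\infty$, so that $\xi\to\infty$. On the set defining $\rho_j(s)$, Eq.~\eqref{eq:sandwich} gives
\[
1\le\frac{t^2-r^2}{\ell^2}=1+\frac{s^2-r^2}{\ell^2}\le1+\frac{j+1}{\xi}.
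\]
Equations~\eqref{eq:shells} and~\eqref{eq:dom} allow dominated convergence in $j$, and
\begin{align*}
Z(t)P_t(|\bx|\ge\ell)
&=\omega_d\int_{[0,s]}(t^2-r^2)^{d/2-1}\rho(dr)\\
&\sim\omega_d\,\ell^{d-2}B(s)
=\frac{Z(s)\,\xi^{d/2-1}}{\Gamma(d/2)} .
\end{align*}
By Eq.~\eqref{eq:Qlarge}, this is Eq.~\eqref{eq:tail}. Theorem~\ref{thm:tail} is proved.

\subsection*{4. Examples}

Take the kernel $k(s)=e^{\theta(s)}$. It arises, for instance, from $g=e^{\eta A}k(s)\,\delta(A+ms)$. Then
\[
Z(t)=\omega_de^{\theta(t)}\int_0^{\theta(t)}
(t^2-r^2)^{d/2-1}h(r)\,e^{-\Theta}d\Theta .
\]
Since $t^2$ is a convex function of $\theta$, the ratio $(t^2-r^2)/[2h(t)\Theta]$ lies in $[1-\alpha/2,1]$. It tends to one at fixed $\Theta$. Dominated convergence gives $Z\sim(2\pi h)^{d/2}e^{\theta}$. The same calculation with an extra factor $(t^2-r^2)/d$ gives $\sigma^2\sim h$.

For $\alpha=1$, subtracting one from $k$ changes $Z$ and $W$ only by powers of $t$. The DTH kernel thus has $\sigma^2\sim2Dt$ and $u\sim(4\pi Dt)^{d/2}$.

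\section{Classification of Admissible Processes}
\label{app:class}

Throughout this appendix $d\ge2$. Two known ideas guide the proof. Markov processes with the same bridges differ by a Doob transform~\cite{Fitzsimmons}, and exponential families stable under a group are described by cocycles~\cite{BN,Casalis}. Our argument is direct and does not rely on those theorems.

\subsection*{1. Flights of fixed proper time}

Let $\pi_\tau$ be the probability measure proportional to $e^{-My^0}\Sigma_\tau$. Under it, $y^0$ has the density
\[
f_\tau(t)\propto(t^2-\tau^2)^{d/2-1}e^{-Mt}\,\mathbf 1_{t>\tau}.
\]
Recall that a nondecreasing ratio of densities implies stochastic domination. We need three facts.

(F1) The ratio $f_\tau/f_0$ is nondecreasing. Hence $My^0$ stochastically dominates the gamma law of shape $d-1$. In particular $M\E y^0\ge d-1$, with equality only for $\tau=0$.

(F2) The deficit $\delta=y^0-\tau$ has a density proportional to $[\delta(\delta+2\tau)]^{d/2-1}e^{-M\delta}$. Its ratio to $\delta^{d/2-1}e^{-M\delta}$ is nondecreasing, and its ratio to $\delta^{d-2}e^{-M\delta}$ is nonincreasing. Hence
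\[
d/2\le M\E\delta\le d-1 .
\]
The upper value is attained at $\tau=0$. The lower value is the limit as $\tau\to\infty$, by dominated convergence.

(F3) Since $e^{Mt}f_\tau(t)$ is nondecreasing, $f_\tau(t)\le M\pi_\tau(y^0>t)$.

In the rest frame of $U$, every law~\eqref{eq:mu} is a mixture of the $\pi_\tau$. It inherits these inequalities, and (F1) gives Eq.~\eqref{eq:nu} with its case of equality.

\subsection*{2. The endpoint factor is exponential}

A compound Poisson process with jump law~\eqref{eq:mu} is admissible, because the factors $e^{-MU\cdot y}$ of its jumps multiply to $e^{-MU\cdot Y_\lambda}$.

Conversely, let $Y$ be admissible. Write $\mu_\lambda$ for the law of $Y_\lambda$, and put $L_\lambda=\ln w_\lambda$ and $S=\operatorname{supp}\mu_1$. Each measure $e^{-L_\lambda}\mu_\lambda$ is invariant, and so is its support. The support of $\mu_{1/2}$ therefore contains some shell $H_\tau$. It follows that $S$ contains $H_\tau+H_\tau$, and with it the open convex set $\Omega=\{y\in\cone:\ y\cdot y>4\tau^2\}$.

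The pair $(Y_1,Y_2-Y_1)$ has the law $\mu_1\otimes\mu_1$. This law becomes invariant on multiplication by either $e^{-L_2(y+y')}$ or $e^{-L_1(y)-L_1(y')}$. The ratio of these two continuous factors is thus invariant on $S\times S$. For a Lorentz transformation $\Lambda$, the functions $\phi_i=L_i\circ\Lambda-L_i$ satisfy
\[
\phi_1(y)+\phi_1(y')=\phi_2(y+y'),\qquad y,y'\in S .
\]
Consequently
\begin{equation}
\phi_1(y)+\phi_1(y')=2\phi_1\big(\tfrac12(y+y')\big)
\label{eq:jensen}
\end{equation}
whenever the midpoint also lies in $S$. By continuity, $\phi_1$ is affine on $\Omega$. For any $y\in S$ and $y'\in2\Omega$, both $y'$ and the midpoint lie in $\Omega$. Equation~\eqref{eq:jensen} then shows that $\phi_1$ equals the same affine function on all of $S$.

The functions on $S$ spanned by $L_1$ and the affine functions therefore carry a continuous finite-dimensional representation of $SO_0(1,d)$. The action on the quotient by the affine functions is trivial. The group is connected and semisimple, so the representation is completely reducible by Weyl's theorem~\cite{Knapp}. Hence $L_1(y)+p\cdot y$ is invariant on $S$ for some vector $p$. Reflections do not enlarge the orbits when $d\ge2$. We conclude that
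\[
K_1=e^{p\cdot y}\mu_1
\]
is Lorentz invariant.

\subsection*{3. The rest frame}

The function $p'\mapsto\int e^{-p'\cdot y}K_1(dy)$ is convex and lower semicontinuous. It equals one on the orbit of $p$. If $p$ is spacelike, that orbit contains $-p$. If $p$ is null, its closure contains $0$. If $p$ is past timelike, then $e^{-p\cdot y}\ge1$ on $\cone$.

In each of these cases $K_1$ has mass at most one. Every $\Sigma_\tau$ has infinite mass, so $K_1$ would be concentrated at the origin, and $Y$ would vanish. Thus $p=MU$, with $M>0$ and $U$ a future unit vector.

\subsection*{4. Finiteness of the collision rate}

A L\'evy process in the cone $\cone$ has a unique representation~\cite{Skorohod}
\[
-\ln\E e^{-k\cdot Y_1}=k\cdot V+\int(1-e^{-k\cdot y})\,\Pi(dy)
\]
for $k\in\cone$. Here $V\in\cone$, and $\Pi$ is a measure on $\cone\setminus\{0\}$ with $\int\min(1,y^0)\,\Pi(dy)<\infty$. The formula shows that tilting the law by $e^{-k\cdot y}$ leaves $V$ unchanged and multiplies $\Pi$ by $e^{-k\cdot y}$.

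Invariance of $K_1$ gives $e^{-p\cdot y}\Lambda_*\mu_1=e^{-\Lambda p\cdot y}\mu_1$. By uniqueness,
\[
\Lambda V=V,\qquad e^{-p\cdot y}\Lambda_*\Pi=e^{-\Lambda p\cdot y}\,\Pi
\]
for all $\Lambda$. Hence $V=0$ and $e^{p\cdot y}\Pi$ is invariant.

In the rest frame of $U$ we can therefore write $\Pi=\int N(d\tau)\pi_\tau$ for a positive measure $N$. By (F1), the mean of $\min(1,y^0)$ under $\pi_\tau$ has a positive lower bound independent of $\tau$. Thus $N$ is finite, and $Y$ is compound Poisson with a jump law of the form~\eqref{eq:mu}. This proves Theorem~\ref{thm:class}.

\section{Transport and Action of Flight Processes}
\label{app:flights}

We use the key renewal theorem in the following form~\cite{Asmussen}. Let $R=\sum_{n\ge0}F^{*n}$, where $F$ is an absolutely continuous law on $(0,\infty)$ with finite mean $\bar t$. Let $\psi\ge0$ be continuous almost everywhere and dominated by a bounded, nonincreasing, integrable function. Then $(R*\psi)(t)\to\bar t^{\,-1}\int_0^\infty\psi$.

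\subsection*{1. Proof of Theorem~\ref{thm:transport}}

(a) Let $Z_\kappa$ be the function~\eqref{eq:Z} for the invariant measure $\kappa$. Equation~\eqref{eq:moments} and Tonelli's theorem give
\[
\E y_1^2=\int_0^\infty\! e^{-Mt}IZ_\kappa\,dt
=\frac1M\int_0^\infty\! te^{-Mt}Z_\kappa\,dt=\frac1{M\nu}.
\]
The displacements are isotropic, so Donsker's theorem applies to the linearly interpolated walk. By the strong law, the number of flights up to time $Lt$, divided by $L$, tends to $\nu t$ locally uniformly. The limit is Brownian motion with variance $t/M=2Dt$ per coordinate.

(b) Put $G=\bq\cdot\by-zy^0$. The vector $(M+z,\bq)$ has Minkowski length $M$. Since $\kappa$ is invariant, $\mu_\bq=e^G\mu$ is a Lorentz boost of $\mu$. In particular,
\begin{equation}
\E e^G=1,
\label{eq:mart}
\end{equation}
and $y^0$ has finite mean under $\mu_\bq$.

Summing over the number of completed flights gives
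\begin{align*}
e^{-zt}\,\E e^{\bq\cdot\bX(t)}&=(R_\bq*\psi)(t),\\
\psi(t)&=\E\big[e^{tG/y^0};\,y^0>t\big],
\end{align*}
where $R_\bq$ is the renewal measure of $y^0$ under $\mu_\bq$. On $\{y^0>t\}$ we have $e^{tG/y^0}\le1+e^G$. Hence $\psi$ is continuous, $\psi(0)=1$, and
\[
\psi(t)\le\mu(y^0>t)+\mu_\bq(y^0>t).
\]
The key renewal theorem gives a finite positive limit.

(c) Take $\bq=(q,0,\dots,0)$ with $q\ge0$. By Eq.~\eqref{eq:mart}, $e^{G_1+\dots+G_n}$ is a martingale of mean one. If $X_1(r)\ge\ell$ for some $r\le t$, then $qX_1(r)-zr\ge q\ell-zt$. The left side is linear along each flight, so the same inequality holds at some vertex. By the martingale maximal inequality, this has probability at most $e^{zt-q\ell}$. Now apply Eq.~\eqref{eq:legendre}.

(d) For a set $\mathcal V$ of velocities, apply the key renewal theorem to the nonincreasing function $\psi(t)=\mu(\by/y^0\in\mathcal V,\ y^0>t)$. It shows that the limiting velocity is that of a flight drawn from $\nu y^0\mu(dy)$.

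Write $\kappa=\int\rho_\kappa(d\tau)\Sigma_\tau$. A J\"uttner limit excludes lightlike flights. For $\tau>0$ let $p=my/\tau$ be the momentum, so that $y^0\Sigma_\tau=(\tau/m)^d\,d^dp$. The limiting momentum density is
\[
\nu\int(\tau/m)^de^{-M\tau p^0/m}\rho_\kappa(d\tau).
\]
By uniqueness of Laplace transforms, it is proportional to $e^{-p^0/k_BT}$ exactly when $\rho_\kappa$ is concentrated at $\tau=m/(Mk_BT)$.

\subsection*{2. Proof of Theorem~\ref{thm:action}}

Let $f$ be the density of $y^0$ under $\mu$. Densities in $t$ are taken in their left-continuous versions and vanish for $t\le0$. Equations~\eqref{eq:chain} and~\eqref{eq:mu} give
\[
u=e^{-Mt}Z=\sum_{n\ge1}f^{*n}=R*f,
\]
where $R$ is the renewal measure of $y^0$. By (F3), $f(t)\le M\mu(y^0>t)$, and $f$ is continuous almost everywhere. The convolution of $R$ with $\mu(y^0>t)$ equals one. Hence $u\le M$, and $u\to\nu$ by the key renewal theorem. Equation~\eqref{eq:W} then gives
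\[
\sigma^2(t)=\frac1{u(t)}\int_0^tre^{-M(t-r)}u(r)\,dr\sim\frac tM .
\]

On the event that a chain has more than $n$ flights, its first $n$ flights have the density $u(t-y_1^0-\dots-y_n^0)/u(t)$ relative to $\mu^{\otimes n}$. This density is bounded for large $t$ and tends to one pointwise. Convergence in total variation follows.

Let $\delta_i=y_i^0-\tau_i$ be the deficits of the flights. Then
\[
A-A_{\min}=m\sum_i\delta_i-m(t-s).
\]
Since $0\le t-s\le|\bx|^2/t$, the last term has bounded mean. Define $f_\delta$ by $f_\delta(r)\,dr=\E[\delta;\,y^0\in dr]$. Summing over the flights before and after a marked flight gives
\[
u(t)\Big\langle\sum_i\delta_i\Big\rangle_t
=(f_\delta+2u*f_\delta+u*u*f_\delta)(t).
\]
The first term is at most $Mt\,\mu(y^0>t)$, which tends to zero. The second is at most $2M\E\delta$. For the third, $(u*u)(t)/t$ is bounded by $M^2$ and tends to $\nu^2$. Dominated convergence yields
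\[
\lim_{t\to\infty}t^{-1}\langle A-A_{\min}\rangle_t=m\nu\,\E\delta .
\]
Fact (F2) gives Eq.~\eqref{eq:excess}. The laws $\mu=\pi_0$ and $\mu=\pi_\tau$ with $\tau\to\infty$ show that both constants are optimal.

\section{Solvable Model: Exact Density of States in the Plane}
\label{app:example}

Let $d=2$, and let $\kappa_0=\chi\,d^3y$ be a multiple of spacetime volume in the cone. Here $\int e^{-py^0}\Sigma_\tau(dy)=2\pi e^{-p\tau}/p$. For $p>\max(0,\beta)$ it follows that
\begin{equation}
\int e^{-py^0+\beta\tau}\kappa_0(dy)=\frac{2\pi\chi}{p(p-\beta)^2}.
\label{eq:plane}
\end{equation}

Let $g_n$ be the density of states of $n$ flights, per unit spacetime volume and per unit total proper time $\tau=-A/m$. Its transform is
\[
\frac{2\pi}{p}\iint s\,g_n\,e^{-ps+\beta\tau}\,ds\,d\tau ,
\]
and this must equal the $n$th power of Eq.~\eqref{eq:plane}. Inversion gives $g_1=\chi\,\delta(\tau-s)$ and, for $n\ge2$ and $0<\tau<s$,
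\[
g_n=\frac{(2\pi\chi)^n}{2\pi s}\,
\frac{(s-\tau)^{n-2}\,\tau^{2n-1}}{(n-2)!\,(2n-1)!}.
\]

Setting $\beta=\eta m$ in Eq.~\eqref{eq:plane}, we find that $M$ is the unique root above $\eta m$ of $M(M-\eta m)^2=2\pi\chi$. Differentiating in $p$ gives $1/\nu=1/M+2/(M-\eta m)$. With $M=1/(2D)$ and $c$ restored,
\[
\eta=\frac1{2mD}\,\frac{1-6D\nu/c^2}{1-2D\nu/c^2}.
\]
In this model the relation $\eta=1/(2mD)$ holds only in the nonrelativistic limit $D\nu/c^2\to0$.

\begin{thebibliography}{99}

\bibitem{Jaynes} E.~T. Jaynes, Phys. Rev. \textbf{106}, 620 (1957).

\bibitem{Presse} S. Press\'e, K. Ghosh, J. Lee, and K.~A. Dill, Rev. Mod. Phys. \textbf{85}, 1115 (2013).

\bibitem{Wang} Q.~A. Wang, Chaos Solitons Fractals \textbf{23}, 1253 (2005).

\bibitem{Dudley} R.~M. Dudley, Ark. Mat. \textbf{6}, 241 (1966).

\bibitem{Hakim} R. Hakim, J. Math. Phys. \textbf{9}, 1805 (1968).

\bibitem{Review} J. Dunkel and P. H\"anggi, Relativistic Brownian motion, Phys. Rep. \textbf{471}, 1 (2009).

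\bibitem{Goldstein} S. Goldstein, Q. J. Mech. Appl. Math. \textbf{4}, 129 (1951).

\bibitem{Kac} M. Kac, Rocky Mountain J. Math. \textbf{4}, 497 (1974).

\bibitem{Gavassino} L. Gavassino, Exact interpolation between Fick and Cattaneo diffusion in relativistic kinetic theory, arXiv:2604.00984.

\bibitem{LeCaer} G. Le Ca\"er, A Pearson--Dirichlet random walk, J. Stat. Phys. \textbf{140}, 728 (2010).

\bibitem{DGO} A. De Gregorio and E. Orsingher, Flying randomly in $\mathbb R^d$ with Dirichlet displacements, Stoch. Process. Appl. \textbf{122}, 676 (2012).

\bibitem{Garra} R. Garra and E. Orsingher, Random flights governed by Klein--Gordon-type partial differential equations, Stoch. Process. Appl. \textbf{124}, 2171 (2014).

\bibitem{Serva} M. Serva, Brownian motion at the speed of light: a Lorentz invariant family of processes, arXiv:2004.11983.

\bibitem{DTH} J. Dunkel, P. Talkner, and P. H\"anggi, Relativistic diffusion processes and random walk models, Phys. Rev. D \textbf{75}, 043001 (2007).

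\bibitem{Source} F.~S. Luiz, J.~C.~B. Souza, L.~T. Tude, and M.~C. de Oliveira, Stochastic dynamics from maximum entropy in action space, arXiv:2601.12135.

\bibitem{Quantum} F.~S. Luiz and M.~C. de Oliveira, Information theory of action: Reconstructing quantum dynamics from inference over action space, arXiv:2602.09984.

\bibitem{Macci} A. De Gregorio and C. Macci, Large deviation principles for telegraph processes, Stat. Probab. Lett. \textbf{82}, 1874 (2012).

\bibitem{Juttner} F. J\"uttner, Ann. Phys. (Leipzig) \textbf{339}, 856 (1911).

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation} (Cambridge University Press, 1987).

\bibitem{Fitzsimmons} P.~J. Fitzsimmons, Markov processes with identical bridges, Electron. J. Probab. \textbf{3}, no.~12 (1998).

\bibitem{BN} O. Barndorff-Nielsen, P. Bl{\ae}sild, J.~L. Jensen, and B. J{\o}rgensen, Exponential transformation models, Proc. R. Soc. Lond. A \textbf{379}, 41 (1982).

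\bibitem{Casalis} M. Casalis, Familles exponentielles naturelles sur $\mathbb R^d$ invariantes par un groupe, Int. Stat. Rev. \textbf{59}, 241 (1991).

\bibitem{Knapp} A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed. (Birkh\"auser, 2002), Chap.~V.

\bibitem{Skorohod} A.~V. Skorohod, \emph{Random Processes with Independent Increments} (Kluwer, 1991).

\bibitem{Asmussen} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed. (Springer, 2003), Chap.~V.

\end{thebibliography}

\end{document}
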